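\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Two-sided bounds on the mechanical loss of a cooled reflective coating in the gravitational wave observation band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The loss angle $\phi$ of a mirror coating is usually measured at kilohertz frequencies, but it is needed at 100 Hz and below. We derive bounds which connect these two regions. For independent thermally activated two-level systems with attempt time $\tau_0$, we prove that $T\phi$ is a completely monotone function of $T^{-3}$ on each line $T\ln(1/\omega\tau_0)={\rm const}$. The barriers, asymmetries, and strain couplings are arbitrary, and a second theorem allows the attempt times to be distributed. Ring down measurements slightly above the mirror temperature therefore bound the loss in the observation band from both sides. For a flat loss and exact data at 1, 3, and 10 kHz, the loss at 100 Hz lies between 0.97 and 1.01 times the measured value. Data at the mirror temperature alone allow 0.14 to 7 times this value. Within the model, the SiO$_2$/Ta$_2$O$_5$ data of Yamamoto {\it et al.} give $(2.3\sim6.5)\times10^{-4}$ at 100 Hz and 20 K, with no assumption about the frequency dependence.
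\end{abstract}

\maketitle

\section{Introduction}

The thermal noise of the reflective coating limits interferometric gravitational wave detectors and rigid reference cavities \cite{Levin,Harry}. Cooling is one way to reduce it. Yamamoto {\it et al.} \cite{Yamamoto} measured a SiO$_2$/Ta$_2$O$_5$ coating on sapphire disks between 4 K and 300 K, and obtained loss angles of $(4\sim6)\times10^{-4}$ between 0.52 kHz and 2.5 kHz. Assuming the same loss at all frequencies, they concluded that sapphire mirrors at 20 K are quiet enough for LCGT (now KAGRA). A later experiment confirmed their value at 20 K \cite{Hirose}.

The assumption about the frequency is not innocent. Other tantala films have a relaxation peak near 20 K, whose position moves with the frequency \cite{Martin08}. Direct noise measurements \cite{Gras,Robinson} avoid the extrapolation, and have found frequency dependent losses, but they require mirrors in a dedicated cavity. For ring down data, the available methods are of two kinds. The first is to fit a power law or a distribution of double wells \cite{Gilroy,Martin09}, or to use the approximate scaling of activated processes with $T\ln(1/\omega\tau_0)$ \cite{Dutta,Labarta}. These methods have no guaranteed error. The second is to use only causality and passivity \cite{Eyre,Grabovsky}. This is rigorous, but the allowed range is very wide one decade below the lowest mode.

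We show that the approximate scaling can be replaced by exact inequalities, which hold for every distribution of barriers and asymmetries. They give both an upper and a lower limit, and are far narrower than any limit obtainable from the same modes at a fixed temperature. We have not found this property, or these bounds, in earlier work. The present study is theoretical. It contains no new measurement, and its conclusions are conditional on the model of Sec.~\ref{model}.

\section{Theoretical method}

\subsection{Outline}

Let $f_0$ be a frequency in the observation band and $T_0$ the mirror temperature. A mode of frequency $f_j>f_0$ is measured at the temperature
\begin{equation}
T_j=T_0\,\frac{\ln(1/2\pi f_0\tau_0)}{\ln(1/2\pi f_j\tau_0)},
\label{Tj}
\end{equation}
where $\tau_0$ is the attempt time and $2\pi f_j\tau_0<1$. The points $(f_j,T_j)$ and $(f_0,T_0)$ then lie on the Arrhenius line
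\begin{equation}
\omega=2\pi f=\tau_0^{-1}e^{-\beta E},\qquad \beta=1/k_BT,
\label{line}
\end{equation}
with a constant $E>0$. For $\tau_0=10^{-13}$ s, the decade from 100 Hz to 1 kHz corresponds to a temperature change of only 11\%. We continue the loss of one defect along this line to complex $\beta$. Its phase shows that it is the Laplace transform of a positive measure. This property survives the sum over the defects, and it leads to the bounds.

\subsection{Model of the coating}
\label{model}

We adopt the standard model of independent, thermally activated double wells \cite{Gilroy}. The escape rates from the two wells of a defect are
\begin{equation}
k_1=\frac{e^{\ell+\sigma-\beta V_1}}{2\tau_0},\qquad
k_2=\frac{e^{\ell-\sigma-\beta V_2}}{2\tau_0}.
\end{equation}
The barriers $V_1,V_2$ are arbitrary. The parameter $\ell$ shifts the attempt time of the defect, and $\sigma$ distinguishes the attempt times of its two wells. We assume
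\begin{equation}
|\ell|\le\Lambda,\qquad |\sigma|\le\Sigma
\end{equation}
for all defects. The usual model, with a common attempt time, is $\Lambda=\Sigma=0$. The defect parameters and the real elastic moduli are taken to be constant between $T_0$ and the highest $T_j$.

Fix a strain pattern which stores the peak energy $U$ in the coating. It modulates the energy difference of the wells of a defect with some amplitude $\delta$. The occupations relax at the rate $\Gamma=k_1+k_2$. Their static susceptibility is $\beta k_1k_2/\Gamma^2$, so the energy dissipated per cycle is $\pi\beta\delta^2K$, where
\begin{equation}
K=\frac{k_1k_2}{\Gamma^2}\,\frac{\omega\Gamma}{\omega^2+\Gamma^2}.
\end{equation}
Dividing by $2\pi U$ and summing over the defects $d$, we obtain
\begin{equation}
T\phi=\sum_d g_dK_d,\qquad g_d=\frac{\delta_d^2}{2k_BU}\ge0.
\label{sum}
\end{equation}
The layer structure, positions, and coupling tensors enter only through the weights $g_d$. They may be correlated with the barriers in any way.

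If the pattern is produced by a unit force with the profile of the laser beam, the power spectrum of the coating thermal noise is \cite{Levin}
\begin{equation}
S(f)=\frac{4k_BU}{\pi f}\,T\phi.
\label{noise}
\end{equation}
A bound on $\phi$ for this pattern is thus a bound on the noise.

On the line (\ref{line}), put $a=E-(V_1+V_2)/2$ and $b=(V_2-V_1)/2$. Then
\begin{align}
K&=\frac{1}{8\cosh^2w\,\cosh\zeta},\label{K}\\
w&=\sigma+b\beta,\qquad \zeta=\ell+a\beta+\ln\cosh w,\nonumber
\end{align}
because $k_1k_2/\Gamma^2=1/(4\cosh^2w)$ and $\Gamma/\omega=e^{\zeta}$. We treat $a$ and $b$ as arbitrary real numbers.

\subsection{Continuation to complex temperature}

Let $\Omega$ be the complex plane without the two cuts $\Re z=0$, $|\Im z|\ge\pi/2$. The branch of $\ln\cosh z$ on $\Omega$ which is real on the real axis is the even function
\begin{equation}
L(z)=\sum_{k=0}^\infty\ln\left(1+\frac{z^2}{\gamma_k^2}\right),\quad
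\gamma_k=\left(k+\tfrac12\right)\pi,
\label{L}
\end{equation}
with principal logarithms. For a slope $s>0$, define
\begin{equation}
H(z)=\Im z-s\Re z=\Im[(1-is)z],\quad c=\frac{\pi}{2s}.
\end{equation}
The function $H$ is linear over the real numbers, and vanishes on the line through $0$ and $1+is$.

\begin{lemma}\label{lem1}
If $|H(z)|<\pi/2$, then $z\in\Omega$ and $\Im L(z)\ge-|H(z)|$.
\end{lemma}

{\it Proof.} On the imaginary axis $H(z)=\Im z$, so $z$ is not on a cut. If $\Re z\,\Im z\ge0$, every term of Eq.~(\ref{L}) has a nonnegative imaginary part. Otherwise $|\Im z|\le|H(z)|<\pi/2$. In this strip $\Im L(z)=\arctan[\tanh(\Re z)\tan(\Im z)]$, whose modulus is at most $|\Im z|$. $\square$

\begin{lemma}\label{lem2}
Let $|\sigma|<c$ and $w=\sigma+u(1+is)$, with $u$ real. Then $w\in\Omega$, and $h=H(L(w))$ satisfies
\begin{equation}
-s\ln\cosh\sigma\le h\le\frac\pi2-s\ln\sinh(c-|\sigma|).
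\label{hrange}
\end{equation}
\end{lemma}

{\it Proof.} Since $|H(w)|=s|\sigma|<\pi/2$, we have $w\in\Omega$. The derivative
\begin{equation}
\frac{dh}{du}=(1+s^2)\Im\tanh w=\frac{(1+s^2)\sin 2su}{2|\cosh w|^2}
\end{equation}
changes sign only at $u=kc$, with $k$ an integer. It suffices to check these points. At $k=0$, $h=-s\ln\cosh\sigma$. For $k\ge1$ we have $\Re w>0$, so that $L(w)=w-\ln2+\ln(1+e^{-2w})$, and $e^{-2w}$ is real. This gives
\begin{equation}
h=-s\ln\frac{e^{\sigma}+(-1)^ke^{-\sigma-2kc}}{2}.
\end{equation}
Because $L$ is even, negative $k$ give the same expression with $(k,\sigma)$ replaced by $(-k,-\sigma)$. For every $k$, the argument of the logarithm lies between $e^{-c}\sinh(c-|\sigma|)$ and $\cosh\sigma$. With $sc=\pi/2$, Eq.~(\ref{hrange}) follows. $\square$

\section{Results}

\subsection{Complete monotonicity of the loss}

A function $F$ on $x>0$ is completely monotone if $(-1)^nF^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem \cite{Schilling}, this is equivalent to
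\begin{equation}
F(x)=\int_{[0,\infty)}e^{-tx}\,d\mu(t)
\label{laplace}
\end{equation}
with a positive measure $\mu$.

\begin{theorem}\label{th1}
For a common attempt time, $T\phi$ is a completely monotone function of $T^{-3}$ on every Arrhenius line.
\end{theorem}

This is a special case of the next statement.

\begin{theorem}\label{th2}
Choose $p\ge3$ such that $\alpha=\pi/p$ satisfies
\begin{equation}
\frac\pi2\cot\alpha>\Sigma+\arsinh e^{\Lambda}.
\label{cond}
\end{equation}
Choose
\begin{equation}
m\ge\begin{cases}
\Lambda\,\dfrac{\tan\alpha}{\alpha}&(\Sigma=0),\\[2mm]
\dfrac p2+2\Sigma\,\dfrac{\tan\alpha}{\alpha}&(\Sigma>0).
\end{cases}
\label{m}
\end{equation}
Then, on the Arrhenius line through $(f_0,T_0)$,
\begin{equation}
F=(T/T_0)^{1+m}\phi
\end{equation}
is a completely monotone function of $x=(T_0/T)^p$.
\end{theorem}

For $\Lambda=\Sigma=0$ we can take $p=3$ and $m=0$, since $(\pi/2)\cot(\pi/3)=0.907$ exceeds $\arsinh1=0.881$. This gives Theorem~\ref{th1}.

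{\it Proof.} By Eq.~(\ref{sum}), it is enough to treat one defect. Write $8K=e^{-W}$, with
\begin{equation}
W(\beta)=2L(w)+L(\zeta),\qquad \zeta=\ell+a\beta+L(w).
\end{equation}

(i) {\it $W$ is analytic for $|\arg\beta|\le\alpha$, $\beta\neq0$.} This is clear near the positive axis. Let $\theta=\arg\beta\in(0,\alpha]$ and $s=\tan\theta$. Equation~(\ref{cond}) gives $c>\Sigma+\arsinh e^\Lambda$, and therefore
\begin{equation}
\ln\sinh(c-|\sigma|)>\Lambda,\qquad \Lambda+\ln\cosh\sigma<c.
\end{equation}
The point $w=\sigma+b\beta$ has the form required in Lemma~\ref{lem2}. Since $H(\beta)=0$, the barrier parameter $a$ drops out of
\begin{equation}
H(\zeta)=h-s\ell.
\end{equation}
Equation~(\ref{hrange}) now gives $|H(\zeta)|<\pi/2$, so $\zeta\in\Omega$. Negative $\theta$ follow by complex conjugation.

(ii) {\it $\Im W+m\theta\ge0$ for $0<\theta<\alpha$.} First let $\Sigma=0$. Then $h\ge0$ by Lemma~\ref{lem2}, and Lemma~\ref{lem1} gives $\Im L(\zeta)\ge-h-s\Lambda$. Hence
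\begin{align}
\Im W&\ge J-s\Lambda,\\
J&=2\Im L(w)-h=\Im[(1+is)L(w)].\nonumber
\end{align}
As $L$ is even, we may take $w=u(1+is)$ with $u\ge0$. Then $J=0$ at $u=0$, and
\begin{equation}
\frac{dJ}{du}=\Im[(1+is)^2\tanh w].
\end{equation}
From Eq.~(\ref{L}), $\tanh w=\sum_k2/(w+\gamma_k^2/w)$. Each term lies in the convex cone $|\arg z|\le\theta$, and so does the sum. The argument of $(1+is)^2\tanh w$ is thus between $\theta$ and $3\theta\le\pi$. It follows that $J\ge0$. Since $\tan\theta/\theta$ increases with $\theta$, we also have $s\Lambda\le m\theta$, which proves the claim.

Next let $\Sigma>0$. Lemma~\ref{lem1}, applied to both $w$ and $\zeta$, gives
\begin{equation}
\Im W\ge-2s\Sigma-\pi/2\ge-m\alpha\quad(0<\theta\le\alpha).
\end{equation}
The harmonic function $\Im W+m\theta$ is therefore bounded below in the sector. It vanishes on the ray $\theta=0$ and is nonnegative on the ray $\theta=\alpha$. By the Phragm\'en--Lindel\"of principle, it is nonnegative inside.

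(iii) {\it Conclusion.} Put $\beta_0=1/k_BT_0$ and
\begin{equation}
\Psi(x)=W(\beta_0x^{1/p})+\frac mp\ln x.
\end{equation}
By (i) and (ii), $\Psi$ is analytic off $(-\infty,0]$, is real for $x>0$, and has $\Im\Psi\ge0$ in the upper half plane. The Nevanlinna representation \cite{Schilling} of such a function gives
\begin{equation}
\Psi'(x)=B+\int_{[0,\infty)}\frac{d\rho(t)}{(x+t)^2},
\end{equation}
with $B\ge0$ and a positive measure $\rho$. Thus $\Psi'$ is completely monotone. The function $y=e^{-\Psi}$ obeys $-y'=\Psi'y$. Differentiating this equation $n$ times shows, by induction, that $(-1)^{n+1}y^{(n+1)}\ge0$. Finally, $y=8(T/T_0)^mK$, so $F$ is a positive combination of completely monotone functions. $\square$

The exponent 3 in Theorem~\ref{th1} is the smallest possible integer. For $\ell=\sigma=0$, Eq.~(\ref{K}) gives
\begin{equation}
8K=1-\left(b^2+\frac{a^2}2\right)\beta^2-\frac{ab^2}2\beta^3+O(\beta^4).
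\end{equation}
If $a>0$ and $b\ne0$, this is not even convex in $\beta^p$ near zero for any $0<p\le2$. The cause is the asymmetry of the wells.

\subsection{Bounds on the loss in the observation band}

Suppose that the loss $\phi_j$ of one strain pattern is known at the points $(f_j,T_j)$ of Eq.~(\ref{Tj}), with $f_0<f_1<\dots<f_n$. Put
\begin{equation}
x_j=(T_0/T_j)^p,\qquad F_j=(T_j/T_0)^{1+m}\phi_j.
\end{equation}
Then $1>x_1>\dots>x_n$, and the unknown loss is $\phi(f_0,T_0)=F(1)$. Theorem~\ref{th2} turns its evaluation into a moment problem of the classical Chebyshev--Markov type \cite{Krein}.

\begin{theorem}\label{th3}
Let $G_n$ pass through the $n$ points $(x_j,F_j)$ and have the form
\begin{equation}
G_n(x)=A+\sum_{i=1}^{\lfloor n/2\rfloor}B_ie^{-t_ix},\qquad t_i>0,
\end{equation}
with $A=0$ if $n$ is even. Then $\phi(f_0,T_0)\le G_n(1)$ for odd $n$, and $\phi(f_0,T_0)\ge G_n(1)$ for even $n$.
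\end{theorem}

{\it Proof.} Assume that $F\not\equiv G_n$. The difference $F-G_n$ is the Laplace transform of the measure $\mu$ of Eq.~(\ref{laplace}) minus point masses at the $t_i$ and, for odd $n$, at $t=0$. This signed measure has at most $n$ changes of sign. It has exactly $n$ only if its first sign, counted from $t=0$, is positive for even $n$ and negative for odd $n$.

By Laguerre's rule of signs \cite{Karlin}, the number of zeros of a Laplace transform does not exceed the number of sign changes of its measure. There are $n$ zeros at the $x_j$. Hence all $n$ sign changes occur, and there is no zero beyond $x_1$. The sign of $F-G_n$ at $x=1$ is then its sign at large $x$, which is the first sign of the measure. $\square$

The cases $n=1$ and $n=2$ read
\begin{equation}
F_1\left(\frac{F_1}{F_2}\right)^{r}\le\phi(f_0,T_0)\le F_1,\qquad
r=\frac{1-x_1}{x_1-x_2}.
\label{two}
\end{equation}
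For a common attempt time, a defect with $V_1=V_2=E$ attains both sides. A third mode lowers the upper bound to
\begin{equation}
\phi(f_0,T_0)\le F_1-(F_2-F_1)\frac{1-e^{-t(1-x_1)}}{e^{t(x_1-x_2)}-1},
\label{three}
\end{equation}
where $t>0$ solves
\begin{equation}
\frac{e^{t(x_1-x_3)}-1}{e^{t(x_1-x_2)}-1}=\frac{F_3-F_1}{F_2-F_1}.
\end{equation}
A solution exists whenever $F$ is not constant, because $F$ is then strictly decreasing and strictly convex. The inequalities involve $F$ only at the measured points and at the target. The model therefore needs to be accurate only between $T_0$ and $T_n$.

\section{Discussion}

\subsection{Comparison with measurements at a fixed temperature}

Suppose instead that all modes are measured at $T_0$, and that they give exactly the same loss $\bar\phi$. Following Newman's rational interpolation \cite{Newman}, put $N(f)=\prod_j(f_j+f)$ and
\begin{equation}
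\phi_\pm(f)=\bar\phi\left[\frac{N(f)+N(-f)}{N(f)-N(-f)}\right]^{\pm1}.
\end{equation}
Both functions equal $\bar\phi$ at every $f_j$. They are odd and rational, and have a positive real part for $\Re f>0$, where $|N(-f)|<|N(f)|$. By Foster's theorem \cite{Foster}, each is a positive combination of Debye terms $f/(f^2+f_D^2)$ and their limits $1/f$ and $f$. Symmetric double wells can therefore reproduce either one as closely as desired. At $f_0$,
\begin{equation}
\frac{\phi_\pm(f_0)}{\bar\phi}=\left[\coth\sum_j\artanh\frac{f_0}{f_j}\right]^{\pm1}.
\label{fixed}
\end{equation}
No analysis of these data can exclude either value, even within the model of Sec.~\ref{model}.

\begin{table}
\caption{\label{flat}Range of $\phi(100\ {\rm Hz},T_0)/\bar\phi$ when every mode gives exactly $\bar\phi$. The second column is the range attained in Eq.~(\ref{fixed}). The last two are the bounds (\ref{two}) and (\ref{three}) for $\Sigma=0$, rounded outward.}
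\begin{ruledtabular}
\begin{tabular}{cccc}
modes (kHz)&fixed $T$&$\Lambda=0$&$\Lambda=\ln10$\\
\hline
1&0.10--10&$\le1.109$&$\le1.44$\\
1, 3&0.13--7.5&0.972--1.109&0.77--1.44\\
1, 3, 10&0.14--7.0&0.972--1.008&0.77--1.16\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{flat} compares the two methods for $\tau_0=10^{-13}$ s. The temperatures are $T_j/T_0=1.1087$, $1.1693$, and $1.2438$. For a common attempt time, $x_j=0.7338$, $0.6255$, $0.5196$, and $t=2.15$. The case $\Lambda=\ln10$ allows any distribution of attempt times between $10^{-14}$ s and $10^{-12}$ s. There we take $p=6.6$ and $m=2.5$, which give $x_j=0.5062$, $0.3562$, $0.2369$, and $t=4.35$.

With three modes, the ratio of the upper to the lower limit falls from at least 49 to 1.04. It is 1.5 when the attempt times are spread over two decades. Most of the gain survives measurement errors. With modes at 1 kHz and 10 kHz, each in error by up to 3\%, Eq.~(\ref{two}) gives 0.86--1.15 for a common attempt time. The general stability of extrapolation for completely monotone functions is analyzed in Ref.~\cite{Brown}.

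\subsection{Coating thermal noise of sapphire mirrors at 20 K}

We apply Eq.~(\ref{two}) to the data of Ref.~\cite{Yamamoto}, with $f_1=0.52$ kHz, $f_2=2.5$ kHz, and $\tau_0=10^{-13}$ s. The required temperatures are 21.5 K and 23.2 K for $f_0=100$ Hz, and 23.6 K and 25.4 K for $f_0=10$ Hz. They lie within the interval controlled in that experiment (4 K to 30 K), and we take the reported range $(4\sim6)\times10^{-4}$ to hold at them. We retain the assumption of that work that a single loss angle describes all strain patterns. We drop the assumption that it is independent of the frequency.

\begin{table}
\caption{\label{data}Coating loss at 20 K, in units of $10^{-4}$, from the data of Ref.~\cite{Yamamoto}. The second column shows values which its four frequencies (0.52, 1.1, 1.2, and 2.5 kHz) at 20 K cannot exclude, by Eq.~(\ref{fixed}). The last two are the bounds (\ref{two}) for $\Sigma=0$, rounded outward.}
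\begin{ruledtabular}
\begin{tabular}{cccc}
$f_0$&fixed $T$&$\Lambda=0$&$\Lambda=\ln10$\\
\hline
100 Hz&1.6--15&2.3--6.5&1.7--7.8\\
10 Hz&0.17--147&1.0--7.1&0.2--10.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

The upper bound uses $\phi_1=6\times10^{-4}$. The lower bound uses the worst case, $\phi_1=4\times10^{-4}$ and $\phi_2=6\times10^{-4}$. Table~\ref{data} gives the results. The central value of $\tau_0$ has little effect. For example, $3\times10^{-15}$ s, as fitted for doped tantala \cite{Martin08}, changes $T_1/T_0$ at 100 Hz from 1.075 to 1.065.

The noise curve of Ref.~\cite{Yamamoto} was drawn for $\phi=4\times10^{-4}$. Every $f_0$ between 10 Hz and 2.5 kHz has a measured mode at or above it with $T_1/T_0\le1.181$. By Eq.~(\ref{noise}), the coating noise amplitude in this whole band is at most 1.34 times their estimate for a common attempt time, and 1.64 times for $\Lambda=\ln10$. Both factors are within the margin of a few times which they reported relative to the LCGT goal. The data at 20 K alone would permit a factor of 6 at 10 Hz.

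\subsection{Thermal noise in laser frequency stabilization}

Reference cavities operate much further below the ring down frequencies. For a common attempt time of $10^{-13}$ s, Eq.~(\ref{two}) gives
\begin{equation}
\phi(0.1\ {\rm Hz},T_0)\le1.435\,\phi(1\ {\rm kHz},1.435\,T_0).
\end{equation}
A measurement of the same mode at $T_0$ leaves a factor of $10^4$ open. A low loss found about 44\% above the operating temperature thus guarantees a low loss four decades below the mode.

\subsection{Range of validity}

The theorems concern a fixed strain pattern. In practice, this means the same mode on disks of different thickness, or modes from which the bulk and shear losses have been separated \cite{Hong,Vajente}. The theorems hold for each of these two losses, and the noise is a positive combination of them.

A background loss $\phi\propto T^{q_1}f^{q_2}$ with $q_1\ge-1$ and $q_2\ge0$ may be added without changing any bound. Its contribution to $F$ is proportional to
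\begin{equation}
x^{-(1+m+q_1)/p}\exp(-q_2\beta_0Ex^{1/p}),
\end{equation}
which is a product of completely monotone functions. This includes structure damping and the tunneling plateau.

Other tunneling effects, which can matter below about 10 K, are not covered. Neither are connected networks of many states, which appear in recent atomistic studies \cite{Blaber1,Blaber2}. The bounds widen as $\Lambda$ and $\Sigma$ grow, and we have not optimized $m$. However, the model can be tested by taking a measured mode as the target $f_0$. A violation of Theorem~\ref{th3} excludes every population of independent activated two-level systems with the assumed range of attempt times, without any fit.

\section{Conclusion}

Estimates of the coating thermal noise from ring down data have relied on an assumed frequency dependence, or on a fitted distribution of defects. For independent thermally activated two-level systems, neither is necessary. Along an Arrhenius line, $T\phi$ is completely monotone in $T^{-3}$, and a similar law holds for distributed attempt times. Modes measured about 10\% to 25\% above the mirror temperature therefore bound the loss at 100 Hz from both sides.

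For a flat loss and a common attempt time, three exact measurements leave a range of 4\%, compared with a factor of 49 at a fixed temperature. Under the stated assumptions, the loss of the coating of Yamamoto {\it et al.} at 100 Hz and 20 K is $(2.3\sim6.5)\times10^{-4}$. Their conclusion about sapphire mirrors at 20 K then holds without the assumption of a frequency independent loss.

\end{document}
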